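\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dn}{\Delta^n}
\newcommand{\pa}{\partial}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title[A short proof of the Farber--Nowik theorem]{A short proof of the
Farber--Nowik theorem on the multi-parameter upper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber and Nowik described the asymptotic homology of the simplicial complex
generated by a random hypergraph whose $i$-simplices are chosen with
probability $n^{-\alpha_i}$. We give a short, self-contained proof of their
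theorem. From the critical dimension upward, it uses one collapse and one
count of overlapping pairs. Below the critical dimension, the original proof
relies on the Hoffman--Kahle--Paquette theorem on the Linial--Meshulam model.
We replace that theorem, and the reduction to it, by a pigeonhole argument
that works directly over the integers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the homology of the simplicial complex generated by a
random hypergraph. Write $\dn$ for the complex of all non-empty subsets of
$\{0,\dots,n\}$, and fix an integer $r\geq 0$ and parameters
$\alpha=(\alpha_0,\dots,\alpha_r)\in[0,\infty]^{r+1}$. Form a random set
$X\su\dn$ by including each $i$-simplex, $0\leq i\leq r$, independently with
probability $n^{-\alpha_i}$, where $n^{-\infty}=0$. The members of $X$ and
their faces make up a random complex $Y$. This is the \emph{multi-parameter
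upper model} of Farber, Mead and Nowik \cite{fmn}, introduced independently in
\cite{cdks}.

Farber and Nowik \cite{fn} showed that the homology of $Y$ is governed by a
\emph{critical dimension} $\ell$. With probability tending to 1, the reduced
integral homology vanishes below dimension $\ell$, the $\ell$th Betti number
grows at an explicit rate, and the higher Betti numbers are much smaller. We
prove their theorem in full, using only first and second moments and the basic
properties of simplicial homology.

The hardest assertion is the vanishing of $\tilde H_{\ell-1}(Y;\Z)$. In
\cite{fn} it is reduced to the Linial--Meshulam model, by means of a
face-selection rule obtained from the probabilistic method, and the theorem of
Hoffman, Kahle and Paquette \cite{hkp} is then quoted. That theorem is proved
modulo each prime separately, and the number of relevant primes is controlled
by bounding the torsion with the Smith normal form and Hadamard's inequality.
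Sharper thresholds, with longer proofs, appear in \cite{lp,np} for the
Linial--Meshulam model and in \cite{cdks} for cohomology in the upper model.
Our argument needs neither the reduction nor the primes. Integer vectors none
of which is an integer combination of the others have distinct subset sums.
Consequently, few simplices can be indispensable for generating the group of
boundaries, and a double count then shows that a given elementary cycle is
likely to bound.

For dimensions $\ell$ and above, the proof in \cite{fn} estimates the face
numbers of $Y$, grades the members of $X$ by their overlaps, and passes to an
auxiliary random model in each dimension above $\ell$. Kogan \cite{k} has
since proved, by analysing strongly connected components, that $Y$ even
collapses to dimension $\ell$. We neither use nor reprove this strengthening.
For the theorem of \cite{fn} we find that a single collapse, defined in terms
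of maximal simplices, handles all these dimensions together.

Several of the ideas are borrowed. Collapsing a simplex towards one of its
vertices, and reading the $\ell$th Betti number off the collapsed complex, come
from \cite{fn}. Using symmetry to estimate the probability that one elementary
cycle does not bound, and then shrinking it with independent copies, comes from
\cite{hkp}. The double count is a form of the sampling lemma of geometric
optimization \cite{c,gw}. The pigeonhole principle for subset sums is
classical, and Eisenbrand and Shmonin \cite{es} use it in a similar way for
integer cones. What we contribute is the use of these last two tools to treat
integral homology directly, together with the single collapse.

\section{Definitions and statement of result}\label{statement}

Set
\[
\beta_i=i+1-\alpha_i,\qquad \beta=\max_i\beta_i,\qquad
\gamma_k=\max_{i\geq k}\beta_i,\qquad \nu_k=2\gamma_k-k,
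\]
with $\gamma_k=\nu_k=-\infty$ for $k>r$. We assume throughout that $\beta>0$
and $\beta\notin\Z$, and we put $\ell=\lfloor\beta\rfloor$, so that
\begin{equation}\label{gap}
\ell<\beta<\ell+1.
\end{equation}
If $\beta_i=\beta$ then $\ell<\beta\leq i+1$, and so $i\geq\ell$. Hence
$\gamma_\ell=\beta$ and $\nu_\ell=2\beta-\ell>0$, and we may define
\[
d=\sum_{i:\,\beta_i=\beta}\frac{1}{(i+1)\,\ell!\,(i-\ell)!},\qquad
\ell'=\max\{k:\ \nu_k\geq 0\}.
\]

We write $f_k$ for the number of $k$-simplices of a complex and $b_k$ for its
$k$th Betti number. An \emph{elementary collapse} deletes two simplices
$\rho\subsetneq\sigma$, where $\sigma$ is the only simplex properly containing
$\rho$. A \emph{collapse} is a sequence of such steps, and it preserves
homology. Implied constants depend only on $r$ and $\alpha$.

\begin{dfn}
An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability
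tends to 1 as $n\to\infty$. For a random quantity $a$ and a deterministic
quantity $b$, the statement $a\sim b$ a.a.s.\ means that $|a/b-1|<\epsilon_n$
a.a.s.\ for some sequence $\epsilon_n\to 0$.
\end{dfn}

\begin{thm}[Farber and Nowik \cite{fn}]\label{main}
Suppose that $\beta>0$ and $\beta\notin\Z$. Then
\begin{equation}\label{num}
\ell\leq\ell'\leq\lfloor 2\beta\rfloor\leq 2\ell+1,\qquad
\nu_{\ell+1}<\beta,\qquad \nu_{k+1}\leq\nu_k-1\ \text{ for all } k,
\end{equation}
and for every sequence $\omega=\omega(n)\to\infty$ the following statements
hold a.a.s.
\begin{enumerate}
\item $Y$ contains the full $(\ell-1)$-skeleton of $\dn$, and
$\tilde H_k(Y;\Z)=0$ for $k<\ell$.
\item $b_\ell(Y)\sim dn^\beta$.
\item $b_k(Y)\leq\omega n^{\nu_k}$ for $\ell<k\leq\ell'$.
\item $Y$ collapses into its $\ell'$-skeleton, and $\tilde H_k(Y;\Z)=0$ for
$k>\ell'$.
\end{enumerate}
\end{thm}

The inequalities (\ref{num}) can be checked at once. We have $\ell\leq\ell'$
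because $\nu_\ell>0$, and $\ell'\leq\lfloor2\beta\rfloor$ because
$0\leq\nu_{\ell'}\leq 2\beta-\ell'$. By (\ref{gap}),
$\lfloor2\beta\rfloor\leq2\ell+1$ and $\nu_{\ell+1}\leq2\beta-\ell-1<\beta$.
The last inequality holds because $\gamma_{k+1}\leq\gamma_k$.

Section \ref{count} contains two moment estimates for $X$. Section
\ref{collapse} describes the collapse and deduces parts (2)--(4), in
Propositions \ref{high} and \ref{crit}. Section \ref{low} proves part (1), in
Proposition \ref{van}.

\section{Counting simplices and pairs}\label{count}

Consider ordered pairs of distinct members of $X$. For $k>\ell$, let $P_k$ be
the number of pairs in which both members have dimension at least $k$ and they
share at least $k$ vertices. Let $Q$ be the number of pairs, of any dimensions,
that share at least $\ell+1$ vertices. Note that $P_{\ell+1}\leq Q$.

\begin{lemma}\label{pairs}
$\E P_k=O(n^{\nu_k})$ and $\E Q=O(n^{2\beta-\ell-1})$.
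\end{lemma}

\begin{proof}
An $i$-simplex and a $j$-simplex sharing at least $k$ vertices span at most
$i+j+2-k$ vertices, so $\dn$ has $O(n^{i+j+2-k})$ such pairs. If the two
simplices are distinct, both lie in $X$ with probability
$n^{-\alpha_i-\alpha_j}$. The expected number of such pairs in $X$ is therefore
$O(n^{\beta_i+\beta_j-k})$. For $P_k$, sum over $i,j\geq k$. For $Q$, take
$k=\ell+1$ and sum over all $i,j$.
\end{proof}

The quantity that will approximate $b_\ell(Y)$ is
\[
G=\sum_{\tau\in X}\binom{\dim\tau}{\ell}.
\]

\begin{lemma}\label{mean}
$\E\,|G-dn^\beta|=o(n^\beta)$.
\end{lemma}

\begin{proof}
We have
\[
\E G=\sum_{i=\ell}^r\binom{i}{\ell}\binom{n+1}{i+1}n^{-\alpha_i}
\sim\sum_{i=\ell}^r\frac{n^{\beta_i}}{(i+1)\,\ell!\,(i-\ell)!}\sim dn^\beta.
\]
Since $G$ is a sum of independent random variables with values in $[0,2^r]$,
its variance is at most $2^r\E G$. Thus $\E\,|G-\E G|=O(n^{\beta/2})$.
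\end{proof}

\section{Collapsing private simplices}\label{collapse}

Call the maximal simplices of $Y$ its \emph{facets}. Every facet is a member of
$X$. Choose a vertex $v_\tau$ in each facet $\tau$.

\begin{dfn}
A simplex of $Y$ is \emph{private} if it has dimension at least $\ell$ and lies
in exactly one facet.
\end{dfn}

A simplex of $Y$ that contains a private simplex is itself private, and lies in
the same facet.

\begin{lemma}\label{col}
$Y$ collapses onto a subcomplex $W$ such that a face $\sigma$ of a facet $\tau$
is deleted if and only if $\sigma\sm\{v_\tau\}$ is private.
\end{lemma}

\begin{proof}
For each facet $\tau$ and each private $\rho\su\tau\sm\{v_\tau\}$, pair $\rho$
with $\rho\cup\{v_\tau\}$. Either member of a pair determines $\tau$, and hence
$\rho$. So the pairs are disjoint, and they consist of exactly the simplices to
be deleted. Delete the pairs in order of decreasing $\dim\rho$.

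Consider the turn of $\rho$, and let $\sigma\in Y$ properly contain $\rho$.
Then $\sigma\su\tau$. Unless $\sigma=\rho\cup\{v_\tau\}$, the simplex
$\sigma\sm\{v_\tau\}$ properly contains $\rho$ and so is private, which means
that $\sigma$ has already been deleted. Each step is therefore an elementary
collapse.
\end{proof}

Put $c=2^{r+1}$, an upper bound for the number of faces of a member of $X$.

\begin{lemma}\label{left}
$f_k(W)\leq cP_k$ for $k>\ell$, and $|f_\ell(W)-G|\leq cQ$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $k$-simplex of $W$ with $k>\ell$, and let $\tau$ be a facet
containing it. The simplex $\sigma\sm\{v_\tau\}$ has at least $k\geq\ell+1$
vertices and is not private, so it lies in a second facet $\tau'$. Neither
facet contains the other, so each has at least $k+1$ vertices. Thus $\sigma$ is
a face of the first member of a pair counted by $P_k$. This gives the first
inequality.

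For the second, suppose that $\tau\in X$ has dimension $i\geq\ell$ and shares
no $\ell$-face with another member of $X$. Then $\tau$ is a facet and all its
$\ell$-faces are private. Those that survive in $W$ are the $\binom{i}{\ell}$
containing $v_\tau$. So $\tau$ contributes the same amount to $f_\ell(W)$ as to
$G$. Members of dimension less than $\ell$ contribute to neither. At most $Q$
other members remain, and their total contribution to either quantity lies
between $0$ and $cQ$.
\end{proof}

\begin{prop}\label{high}
Parts (3) and (4) of Theorem \ref{main} hold a.a.s.
\end{prop}

\begin{proof}
For $k>\ell$, Lemmas \ref{left} and \ref{pairs} give
$\E f_k(W)=O(n^{\nu_k})$. Since $b_k(Y)=b_k(W)\leq f_k(W)$, Markov's inequality
yields (3). For $k=\ell'+1$ we have $\nu_k<0$, so $f_k(W)=0$ a.a.s. Then
$\dim W\leq\ell'$, which yields (4).
\end{proof}

\begin{prop}\label{crit}
$b_\ell(Y)\sim dn^\beta$ a.a.s.
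\end{prop}

\begin{proof}
Counting ranks in the chain complex of $W$ gives
\[
f_\ell(W)-f_{\ell+1}(W)-f_{\ell-1}(W)\leq b_\ell(Y)\leq f_\ell(W).
\]
Here $f_{\ell-1}(W)\leq\binom{n+1}{\ell}$. By Lemma \ref{left} and
$P_{\ell+1}\leq Q$, it follows that
\[
|b_\ell(Y)-G|\leq 2cQ+\binom{n+1}{\ell}.
\]
The right side has expectation $O(n^{2\beta-\ell-1}+n^\ell)$, which is
$o(n^\beta)$ by (\ref{gap}). Together with Lemma \ref{mean}, this shows that
$\E\,|b_\ell(Y)-dn^\beta|=o(n^\beta)$. Now apply Markov's inequality, with
$\epsilon_n$ tending to 0 sufficiently slowly.
\end{proof}

\section{The homology below the critical dimension}\label{low}

For $\ell=0$, part (1) of Theorem \ref{main} says only that $Y$ is non-empty,
and this follows from Proposition \ref{crit}. So let $\ell\geq1$ and $n\geq r$,
and fix an index $i$ with $\beta_i=\beta$. Recall that $i\geq\ell$. All chains
have integer coefficients, and simplices are oriented by the order of their
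vertices.

\begin{dfn}
Let $A$ be a set of $i$-simplices of $\dn$. We say that $A$ \emph{fills} an
$\ell$-simplex $\sigma$ of $\dn$ if $\pa\sigma$ is an integer combination of
boundaries of $\ell$-faces of members of $A$. A member $\tau$ of $A$ is
\emph{essential} if some $\ell$-face of $\tau$ is not filled by
$A\sm\{\tau\}$.
\end{dfn}

Whatever is filled by $A$ is also filled by every larger set. The following
deterministic bound is the key to this section.

\begin{lemma}\label{ess}
Every set $A$ of $i$-simplices has at most
$L=\binom{n+1}{\ell}\log_2(2n+1)$ essential members.
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_m$ be the essential members, and for each $j$ choose an
$\ell$-face $\sigma_j$ of $\tau_j$ that is not filled by $A\sm\{\tau_j\}$. Then
$\pa\sigma_j$ is not an integer combination of the $\pa\sigma_s$ with
$s\neq j$. In particular the $\sigma_j$ are distinct. The $2^m$ chains
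\[
\sum_{j\in J}\pa\sigma_j,\qquad J\su\{1,\dots,m\},
\]
are distinct as well, since an equality between two of them would express some
$\pa\sigma_j$ through the others, with coefficients $0,\pm1$.

Each of the $\binom{n+1}{\ell}$ simplices of dimension $\ell-1$ lies in at most
$n$ simplices of dimension $\ell$. So all coefficients of these chains are
integers in $[-n,n]$, and $2^m\leq(2n+1)^{\binom{n+1}{\ell}}$.
\end{proof}

For $0<q\leq1$, let $A_q$ be the random set containing each $i$-simplex
independently with probability $q$. Let $\theta(q)$ be the probability that
$A_q$ does not fill a given $\ell$-simplex. Permuting the vertices shows that
this does not depend on which $\ell$-simplex is given.

\begin{lemma}\label{sample}
$\binom{n+1}{i+1}\,q\,\theta(q)\leq L$.
\end{lemma}

\begin{proof}
Fix an $i$-simplex $\tau$ and an $\ell$-face $\sigma$ of it. The events
``$\tau\in A_q$'' and ``$A_q\sm\{\tau\}$ does not fill $\sigma$'' are
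independent. The first has probability $q$, and the second has probability at
least $\theta(q)$. When both occur, $\tau$ is an essential member of $A_q$.
Summing over $\tau$, the expected number of essential members is at least
$\binom{n+1}{i+1}\,q\,\theta(q)$. By Lemma \ref{ess} it is at most $L$.
\end{proof}

Let $X_i$ be the set of $i$-simplices in $X$. It is distributed as $A_p$ with
$p=n^{-\alpha_i}$.

\begin{lemma}\label{all}
A.a.s.\ $X_i$ fills every $\ell$-simplex of $\dn$.
\end{lemma}

\begin{proof}
By (\ref{gap}) we may fix an integer $K$ with $K(\beta-\ell)>\ell+1$. Since
$\binom{n+1}{i+1}p$ is of order $n^\beta$, Lemma \ref{sample} gives
$\theta(p/K)=O(n^{\ell-\beta}\log n)$.

The union of $K$ independent copies of $A_{p/K}$ contains each $i$-simplex
independently with probability at most $p$, so it can be coupled to be a subset
of $X_i$. If $X_i$ does not fill $\sigma$, then none of the $K$ copies does.
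Hence $\theta(p)\leq\theta(p/K)^K$, and the expected number of
$\ell$-simplices not filled by $X_i$ is
\[
\binom{n+1}{\ell+1}\theta(p)
=O\big(n^{\ell+1-K(\beta-\ell)}(\log n)^K\big)\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{van}
Part (1) of Theorem \ref{main} holds a.a.s.
\end{prop}

\begin{proof}
By Lemma \ref{all}, we may assume that for every $\ell$-simplex $\sigma$ of
$\dn$ the chain $\pa\sigma$ is the boundary of an $\ell$-chain of $Y$. Every
$(\ell-1)$-simplex occurs with non-zero coefficient in some $\pa\sigma$, and so
belongs to $Y$. Thus $Y$ contains the full $(\ell-1)$-skeleton, and
$\tilde H_k(Y;\Z)=\tilde H_k(\dn;\Z)=0$ for $k<\ell-1$.

Since $\dn$ is acyclic, every reduced $(\ell-1)$-cycle of $Y$ is an integer
combination of the chains $\pa\sigma$, and therefore bounds in $Y$. So
$\tilde H_{\ell-1}(Y;\Z)=0$ too.
\end{proof}

With (\ref{num}) and Propositions \ref{high} and \ref{crit}, this completes the
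proof of Theorem \ref{main}.

\begin{remark}
Although it is not needed above, the same argument recovers the theorem of
\cite{hkp}, apart from the value of the constant. Take $i=\ell$ and
$N=\binom{n+1}{\ell}$. In the proof of Lemma \ref{ess}, if an
$(\ell-1)$-simplex lies in $e$ of the $\sigma_j$, then its coefficient takes at
most $e+1$ values. The numbers $e$ add up to $(\ell+1)m$, so the inequality of
arithmetic and geometric means gives $2^{m/N}\leq1+(\ell+1)m/N$. Hence $L$ may
be replaced by $O(N)$, and Lemma \ref{sample} gives $\theta(C/n)\leq\frac12$
for some $C=C(\ell)$ and all large $n$. Now use
$K=\lceil(\ell+2)\log_2n\rceil$ copies in the proof of Lemma \ref{all}. It
follows that $\tilde H_{\ell-1}(\,\cdot\,;\Z)$ vanishes a.a.s.\ for the
$\ell$-dimensional Linial--Meshulam complex whenever the face probability is at
least $KC/n$, which is of order $(\log n)/n$.
\end{remark}

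\end{document}
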